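# The Distance from a Projection to the Compact Projections

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A$ be a $C^*$-algebra. L. G. Brown computed the distance from a projection $p$ in $A^{**}$ to the relatively compact projections. He showed that this is also the distance to the compact projections when $p$ is closed, and to the open relatively compact projections when $p$ is open. For separable $A$ we compute the last two distances for every $p$. The main tool is a theorem which finds an open projection below a lower semicontinuous element with a gap in its spectrum. The formulas fail for a non-separable unital algebra. For arbitrary $A$ we prove a sharp Pythagorean inequality, which contains Brown's two equalities and answers his closing question.

## §1. Introduction

Let $A^{**}$ act on the Hilbert space $H$ of the universal representation of $A$. Following Akemann [1], call a projection $q$ in $A^{**}$ *open* if it is the limit of an increasing net in $A_+$, and *closed* if $1-q$ is open. It is *relatively compact* if $q\le a\le1$ for some $a$ in $A$, and *compact* if it is closed and relatively compact. These four classes will be denoted $OP$, $CL$, $RC$ and $CRC$, and $ORC=OP\cap RC$. A self-adjoint $h$ in $A^{**}$ is *strongly lsc* (*strongly usc*) if it is lower (upper) semicontinuous as a function on the quasi-state space $Q(A)$; see [2].

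For a projection $p\neq0$, Brown [7] defined
$$\alpha(p)=\inf\{\|a\|: a\in A_{sa},\ p\le pap\},$$
with $\inf\emptyset=\infty$ and $\alpha(0)=1$. His main results, [7, 2.2 and 2.6], are that
$$\operatorname{dist}(p,RC)=[1-\alpha(p)^{-1}]^{1/2},\tag{1}$$
and that this number equals $\operatorname{dist}(p,CRC)$ if $p$ is closed and $\operatorname{dist}(p,ORC)$ if $p$ is open. For projections that are neither open nor closed, he computed $\operatorname{dist}(p,CRC)$ in one family of examples and left the general problem open [7, §9]. He also asked for a natural hypothesis, other than closedness, under which $\alpha(p)<\infty$ implies $\operatorname{dist}(p,CRC)<1$.

The invariant which solves the general problem is
$$\beta(p)=\inf\{\|h_+\|: h\text{ strongly usc},\ \ p\le php,\ \ h\le h(php)^{-1}h\},$$
where the inverse is taken in $pA^{**}p$ and $\beta(0)=1$. Without the last inequality the infimum would be $\alpha(p)$, and $\beta(p)=\alpha(p)$ for closed $p$. We show that if $A$ is separable, then for **every** projection $p$,
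$$\operatorname{dist}(p,CRC)=[1-\beta(p)^{-1}]^{1/2}.\tag{2}$$
There are companion formulas for $OP$, $CL$ and $ORC$. It follows that $\operatorname{dist}(p,CRC)$ is at most twice the distance from $p$ to the cone of strongly usc elements, and the constant 2 is best possible.

Separability cannot be dropped from (2). In one unital algebra there are projections with $\beta(p)$ arbitrarily close to 1 and $\operatorname{dist}(p,CRC)=1$. However, for every $A$ and every $p$,
$$\begin{aligned}\operatorname{dist}(p,CRC)^2&\le\operatorname{dist}(p,RC)^2+\operatorname{dist}(p,CL)^2,\\ \operatorname{dist}(p,ORC)^2&\le\operatorname{dist}(p,RC)^2+\operatorname{dist}(p,OP)^2.\end{aligned}\tag{3}$$
Apart from the trivial ones, there are no other relations among the three distances in either line. Thus $\operatorname{dist}(p,CL)^2<\alpha(p)^{-1}$ is a sharp hypothesis of the kind Brown asked for. In the separable case we also give one that is necessary and sufficient.

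The obstacle to (2) is that spectral projections of semicontinuous elements need not be open or closed. We write a positive lsc element as $TT^*$ and study the quasi-multiplier $T^*T$, a device used by Brown in [6, Lemma 2]. We then need an indefinite counterpart of his factorization theorem for positive quasi-multipliers, [5, 4.9]. Compact projections have also been studied quantitatively, by means of non-symmetric distances, by Bice and Vignati [3]. We know of no earlier formula for $\operatorname{dist}(p,CRC)$ for general $p$.

Section 2 contains the results on spectral gaps, Section 3 the distance formulas, and Section 4 the proof of (3). The examples are in Section 5, and Section 6 contains some remarks.

## §2. Semicontinuous Elements with a Gap in the Spectrum

We use the following known facts.

**(F1)** For projections $p$ and $q$, $\|p-q\|=\max(\|(1-q)p\|,\|(1-p)q\|)$. This is less than 1 if and only if $p$ maps $qH$ bijectively onto $pH$, that is, $qH$ and $(1-p)H$ are complementary. In that case a self-adjoint unitary exchanges $p$ and $q$ (see [3, §1]). Hence the two norms in the maximum agree, and $\sigma(p-q)$ is symmetric about 0.

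**(F2)** Let $\tilde A$ be $A$ with a new identity $\tilde1$ adjoined. Then $\tilde A^{**}=A^{**}\oplus\mathbb C$, and the state space of $\tilde A$ is identified with $Q(A)$. A projection in $A^{**}$ is compact if and only if it is closed in $\tilde A^{**}$. Open projections are strongly lsc and compact ones are strongly usc ([1], [2], [4, 2.47]).

**(F3)** If $A$ is separable, every positive strongly lsc element is the limit of an increasing sequence in $A_+$ ([4, 3.24(a)]).

Let $K$ be a bounded self-adjoint operator. We write "$K\ge\delta$ on $M$" if $(Kv,v)\ge\delta\|v\|^2$ for all $v$ in $M$. A *splitting* for $K$ is a pair $(M,N)$ of complementary closed subspaces such that, for some $\delta>0$, $K\ge\delta$ on $M$ and $K\le-\delta$ on $N$. The first lemma is standard in the theory of indefinite inner products.

**Lemma 2.1.** *If $K$ has a splitting, then $K$ is invertible. If $(M,N)$ and $(M',N')$ are splittings for $K$, then so is $(M,N')$.*

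*Proof.* Let $\Pi$ be the idempotent with range $M$ and kernel $N$, and let $S=2\Pi-1$. For $v=m+n$ with $m\in M$ and $n\in N$,
$$\operatorname{Re}(KSv,v)=(Km,m)-(Kn,n)\ge\tfrac\delta2\|v\|^2 .$$
So $KS$, and hence $K$, is invertible. Define $\Pi'$ and $S'$ similarly. The real part of $K(S+S')$ is positive and invertible, so $S+S'=2(\Pi-(1-\Pi'))$ is onto. Thus $M+N'$ is the whole space, and clearly $M\cap N'=0$. ∎

For a $C^*$-algebra $D$, let $LM(D)=\{X\in D^{**}:XD\subset D\}$ and $QM(D)=\{X\in D^{**}:DXD\subset D\}$. Then $LM(D)$ is a norm closed unital algebra, and $X^*GY\in QM(D)$ whenever $X,Y\in LM(D)$ and $G\in QM(D)$.

The next proof borrows successive approximation from [4, §3] and the use of a strictly positive element from [5, 4.9].

**Lemma 2.2.** *Let $D$ be $\sigma$-unital, and let $C,L,R\in QM(D)$ with $C=C^*$ and $R\ge\rho>0$. If $C+L^*R^{-1}L\ge0$, then there is $X$ in $LM(D)$ such that*
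$$\Phi(X):=C+L^*X+X^*L-X^*RX\ge0 .$$

*Proof.* Let $e$ be strictly positive in $D$, and let $w=[e(C+L^*R^{-1}L)e]^{1/2}$. For $x$ in $D^{**}$ put $\Delta(x)=R^{-1/2}Le-R^{1/2}x$ and
$$\Psi(x)=eCe+eL^*x+x^*Le-x^*Rx=w^2-\Delta(x)^*\Delta(x).$$
The first expression shows that $\Psi(D)\subset D$, and the second that $\Psi$ is operator concave.

**Claim.** If $x\in D$, $\eta>0$ and $\Psi(x)\ge-\eta$, then $\Psi(x')\ge-\eta/4$ for some $x'$ in the ball $\mathcal B=\{z\in D:\|z-x\|\le(\eta/\rho)^{1/2}\}$.

Indeed, $V=\Delta(x)(w^2+\eta)^{-1/2}$ is a contraction. Define $y$ in $D^{**}$ by $\Delta(y)=Vw$. Then $\Psi(y)\ge0$. Also
$$R^{1/2}(y-x)=V[(w^2+\eta)^{1/2}-w],$$
so $\|y-x\|\le(\eta/\rho)^{1/2}$. By Kaplansky's density theorem, $y$ is the $\sigma$-strong limit of a net $(z_i)$ in $\mathcal B$. Then $\Psi(z_i)\to\Psi(y)$ $\sigma$-weakly.

The set $\mathcal C=\{d\in D_{sa}: d\le\Psi(z)\text{ for some }z\in\mathcal B\}$ is convex. If 0 were not in its norm closure, there would be a self-adjoint $\varphi$ in $D^*$ with $\sup\varphi(\mathcal C)<0$. Since $\mathcal C-D_+\subset\mathcal C$, $\varphi$ would be positive. But then $\varphi(\Psi(z_i))\to\varphi(\Psi(y))\ge0$, a contradiction. So $\mathcal C$ contains an element of norm at most $\eta/4$, and the claim follows.

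Starting from $x=0$ with $\eta$ large, repeated use of the claim gives a Cauchy sequence in $D$. Its limit $x$ satisfies $\Psi(x)\ge0$. Thus $\Delta(x)^*\Delta(x)\le w^2$, which is at most a multiple of $e^2$, and so $\Delta(x)=V'e$ for some $V'$ in $D^{**}$. Put $X=R^{-1}L-R^{-1/2}V'$. Then $Xe=x$. Since $eD$ is dense in $D$, $X\in LM(D)$. Finally $e\Phi(X)e=\Psi(x)\ge0$, and the range projection of $e$ is 1. ∎

**Theorem 2.3.** *Let $D$ be $\sigma$-unital, with $D^{**}$ represented faithfully as a von Neumann algebra, and let $0\le b<\lambda<1$. Let $G$ be a self-adjoint element of $QM(D)$ whose spectrum omits $(b,1)$. Then there is an idempotent $\Pi$ in $LM(D)$ such that $G\ge1$ on $\operatorname{ran}\Pi$ and $(\operatorname{ran}\Pi,\ker\Pi)$ is a splitting for $G-\lambda$.*

*Proof.* 1. *A splitting for $K=G-\lambda$.* Choose $\delta>0$ with $K^2\ge2\delta$. Lemma 2.2, with $C=-2\delta$, $L=K$ and $R=1$, gives $S$ in $LM(D)$ such that
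$$KS+S^*K\ge2\delta .$$
We now follow the proof of the inertia theorem for Lyapunov's inequality (cf. [8, Ch. I]).

For real $t$, the real part of $K(S+it)$ is at least $\delta$. Hence $\sigma(S)$ misses the imaginary axis. Let $\Pi_0$ be the Riesz idempotent of $S$ for the right half-plane. It is the integral of the resolvent around a large half-disc, whose boundary lies in the unbounded component of the resolvent set. On that component the resolvent belongs to the closed unital algebra generated by $S$. Therefore $\Pi_0\in LM(D)$.

Let $v\in\ker\Pi_0$ and $u(t)=\exp(tS)v$. Then $u(t)\to0$ as $t\to\infty$, and for $t\ge0$,
$$\frac d{dt}(Ku(t),u(t))\ge2\delta\|u(t)\|^2\ge2\delta\exp(-2t\|S\|)\|v\|^2 .$$
Integration gives $K\le-\delta/\|S\|$ on $\ker\Pi_0$. Using $\exp(-tS)$ instead, we get $K\ge\delta/\|S\|$ on $\operatorname{ran}\Pi_0$.

2. *Adjustment of the range.* Let $J=G-1$ and $\Pi'=1-\Pi_0$, and put
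$$C=\Pi_0^*J\Pi_0,\qquad L=\Pi'^*J\Pi_0,\qquad R=\Pi_0^*\Pi_0-\Pi'^*J\Pi' .$$
These are quasi-multipliers. Since $J\le-(1-\lambda)$ on $\ker\Pi_0$, we have $R\ge(1-\lambda)/2$. In the notation of Lemma 2.2,
$$\Phi(X)=(\Pi_0+\Pi'X)^*J(\Pi_0+\Pi'X)-X^*\Pi_0^*\Pi_0X .$$

The spectral subspaces of $G$ for $[1,\infty)$ and $(-\infty,b]$ form a splitting for $K$. By Lemma 2.1 there is a bounded idempotent $\Pi_1$ whose range is the first of these and whose kernel is $\ker\Pi_0$. Then $\Pi_0\Pi_1=\Pi_0$, and hence $\Phi(\Pi'\Pi_1)=\Pi_1^*J\Pi_1\ge0$. Completing the square shows that $\Phi(X)\le C+L^*R^{-1}L$ for every operator $X$. Thus Lemma 2.2 applies, and gives $X$ in $LM(D)$ with $\Phi(X)\ge0$.

Let $\Pi=(\Pi_0+\Pi'X)\Pi_0$, an element of $LM(D)$. Since $\Pi_0\Pi=\Pi_0$, $\Pi$ is an idempotent with kernel $\ker\Pi_0$. Also $\Pi^*J\Pi\ge\Pi_0^*\Phi(X)\Pi_0\ge0$. ∎

**Theorem 2.4.** *Let $A$ be any $C^*$-algebra, $k$ the limit of a bounded increasing sequence in $A_+$, and $p$ a projection in $A^{**}$. Assume that*

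(i) *$b=\|(1-p)k(1-p)\|<1$, and*

(ii) *$r\le k$ for some projection $r$ with $\|p-r\|<1$.*

*Then there is an open projection $q$ such that $q\le k$ and $\|p-q\|^2\le b$. It can be taken to be the range projection of an element of $A_+$.*

*Proof.* We may assume that $A$ is unital. (Otherwise work in $\tilde A$. If the range projection of $y\in\tilde A_+$ is majorized by $k$, then $y\in A$.)

Write $k=\sum x_n^2$ with $x_n\in A_+$. Let $T=(x_1,x_2,\dots)$, an operator from $H^\infty=H\oplus H\oplus\cdots$ to $H$, so that $TT^*=k$. The algebra $D=A\otimes\mathcal K$ is $\sigma$-unital, and $D^{**}=A^{**}\bar\otimes B(\ell^2)$ acts on $H^\infty$. The matrix entries of $G=T^*T$ lie in $A$, so $G\in QM(D)$.

By (ii) and Douglas's lemma [9], $r=TV$ for a contraction $V:H\to H^\infty$. Let $M'=VrH$ and $N'=\ker(pT)$. Then $M'$ is closed, $T$ maps it bijectively onto $rH$, and $\|T\xi\|\ge\|\xi\|$ for $\xi$ in $M'$. For $\xi$ in $N'$,
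$$\|T\xi\|^2=\|(1-p)T\xi\|^2\le b\|\xi\|^2 .$$
By (F1), $pT$ maps $M'$ bijectively onto $pH$, so $M'$ and $N'$ are complementary. Thus $(M',N')$ is a splitting for $G-\lambda$ for each $\lambda$ in $(b,1)$. By Lemma 2.1, $\sigma(G)$ omits $(b,1)$.

Fix such a $\lambda$, take $\Pi$ from Theorem 2.3, and let $M=\operatorname{ran}\Pi$. Since $\|T\xi\|\ge\|\xi\|$ on $M$, the subspace $TM$ is closed. Let $q$ be the projection onto it.

Each column of $\Pi$ belongs to $D$, and so is a norm limit of finitely supported columns over $A$. Hence the entries $y_n$ of the row $T\Pi$ lie in $A$. The projection $q$ is the range projection of $\sum2^{-n}y_ny_n^*$, and is therefore open.

A unit vector $v$ in $qH$ is of the form $T\xi$ with $\|\xi\|\le1$. So $|(u,v)|\le\|T^*u\|$ for all $u$ in $H$. Thus $\|qu\|^2\le(ku,u)$, that is, $q\le k$. It follows that $\|(1-p)q\|^2\le b<1$, and in particular $p$ is one-to-one on $qH$.

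Finally, $M+N'=H^\infty$ by Lemma 2.1. Hence $pqH=pTM=pTH^\infty=pH$. Now (F1) gives $\|p-q\|=\|(1-p)q\|\le b^{1/2}$. ∎

*Remark.* Let $A$ be separable, and let $k\ge0$ be strongly lsc with spectrum omitting $(b,1)$, where $0\le b<1$. Taking $p=r=E_{[1,\infty)}(k)$, we find an open $q\le k$ with $\|q-E_{[1,\infty)}(k)\|^2\le b$.

## §3. $\beta(p)$

We first interpret the last inequality in the definition of $\beta(p)$.

**Proposition 3.1.** *If $h=h^*$ and $p\le php$, the following are equivalent.*

(a) *$h\le h(php)^{-1}h$.*

(b) *$h\le0$ on some closed subspace complementary to $pH$.*

(c) *$\|p-E_{(0,\infty)}(h)\|<1$.*

*Proof.* The subspace $\ker(ph)$ is complementary to $pH$. The minimum of $(hu,u)$ for $u$ in $v+pH$ is attained at the point of $\ker(ph)$ in this coset, and equals $([h-h(php)^{-1}h]v,v)$. This shows that (a) and (b) are equivalent.

Let $r=E_{(0,\infty)}(h)$. If (c) holds, then $(1-r)H$ satisfies (b), by (F1). If $N$ satisfies (b), then $(pH,N)$ is a splitting for $h-\lambda$ whenever $0<\lambda<1$. So $\sigma(h)$ omits $(0,1)$, and $(rH,(1-r)H)$ is another splitting for $h-\frac12$. By Lemma 2.1, $pH$ and $(1-r)H$ are complementary, which is (c). ∎

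*Remark.* Let $p\ne0$. By [7, 2.9], $\alpha(p)^{-1}$ is the least norm of a weak\* limit $\varphi$ of states supported by $p$. If $h$ is strongly usc and $p\le php$, then $1\le\varphi(h)\le\|\varphi\|\|h_+\|$ for such $\varphi$. Thus $\alpha(p)\le\beta(p)$, and deleting the last inequality from the definition of $\beta(p)$ gives $\alpha(p)$.

If $p$ is closed, $a\in A_{sa}$ and $p\le pap$, then $h=a-\|a\|(1-p)$ is strongly usc. It satisfies $p\le php$ and $\|h_+\|\le\|a\|$, and $h\le0$ on $(1-p)H$. So $\beta(p)=\alpha(p)$ for closed $p$.

**Theorem 3.2.** *If $A$ is separable and $p$ is any projection in $A^{**}$, then*
$$\operatorname{dist}(p,CRC)=[1-\beta(p)^{-1}]^{1/2}.$$
*If $p\neq0$ and $\beta(p)<\infty$, the distance is attained if and only if the infimum defining $\beta(p)$ is attained.*

*Proof.* We may assume $p\neq0$. Note that $\operatorname{dist}(p,CRC)\le1$, since $0\in CRC$.

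1. Let $q$ be compact with $d=\|p-q\|<1$, and put $h=(1-d^2)^{-1}q$. Then $h$ is strongly usc, $p\le php$, and 3.1(c) holds. So $h$ is admissible in the definition of $\beta(p)$, and $\|h_+\|=(1-d^2)^{-1}$.

2. Let $h$ be admissible, and let $t=\|h_+\|\ge1$. In $\tilde A^{**}$ put
$$P=\tilde1-p,\qquad k=\tilde1-t^{-1}h,\qquad r=\tilde1-E_{(0,\infty)}(h).$$
Then $r\le k$, $\|pkp\|\le1-t^{-1}$, and $\|P-r\|<1$ by 3.1. By (F2), $k$ is strongly lsc relative to $\tilde A$. So (F3) and Theorem 2.4 give an open projection $Q$ in $\tilde A^{**}$ with $\|P-Q\|^2\le1-t^{-1}$.

Since $\|P-Q\|<1$, the component of $Q$ in $\mathbb C$ is 1. Thus $q=\tilde1-Q$ lies in $A^{**}$. By (F2) it is compact, and $\|p-q\|^2\le1-t^{-1}$.

Both assertions follow from these two constructions. ∎

**Theorem 3.3.** *Let $A$ be separable and $p$ a projection in $A^{**}$. Let $\mathcal L(p)$ be the set of strongly lsc $k$ which majorize some projection $r$ with $\|p-r\|<1$. Then*

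(a) $\operatorname{dist}(p,OP)^2=\min\big(1,\ \inf\{\|(1-p)k(1-p)\|:k\in\mathcal L(p)\}\big)$.

(b) *The same formula gives $\operatorname{dist}(p,ORC)^2$ if $k$ is also required to be majorized by an element of $A$.*

*Proof.* If $q$ is open and $\|p-q\|<1$, then $q\in\mathcal L(p)$ and $\|(1-p)q(1-p)\|=\|p-q\|^2$. If $q\in ORC$, it is also majorized by an element of $A$.

Conversely, let $k\in\mathcal L(p)$ and $b=\|(1-p)k(1-p)\|<1$. By (F3) and Theorem 2.4 there is an open $q\le k$ with $\|p-q\|^2\le b$. In case (b), $q$ is majorized by an element of $A$. By [7, 2.1 and 2.7], an open projection with this property is in the norm closure of $ORC$. ∎

Since $\operatorname{dist}(p,CL)=\operatorname{dist}(1-p,OP)$, this also determines the distance to the closed projections.

A projection is compact if and only if it is strongly usc ([4, 2.47]). The next result is a quantitative form of this fact.

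**Corollary 3.4.** *Let $A$ be separable, and let $\mathcal U$ be the cone of strongly usc elements. For every projection $p$,*
$$\operatorname{dist}(p,\mathcal U)\le\operatorname{dist}(p,CRC)\le2\operatorname{dist}(p,\mathcal U).$$
*The same inequalities hold with $OP$ and $-\mathcal U$ in place of $CRC$ and $\mathcal U$.*

*Proof.* The first inequality follows from (F2). Let $h\in\mathcal U$ and $\delta=\|p-h\|<\frac12$. Put $P=\tilde1-p$ and $k=(1+\delta)\tilde1-h$, so that $P\le k\le P+2\delta$. By (F3) and Theorem 2.4 with $r=P$, there is an open $Q\le k$ with $\|P-Q\|<1$. Then $Q-P\le2\delta$, and (F1) gives $\|P-Q\|\le2\delta$. As before, $\tilde1-Q$ is compact.

For $h$ in $-\mathcal U$, apply the same argument in $A^{**}$ to $p$ and $k=h+\delta$. ∎

**Corollary 3.5.** *Let $A$ be separable, with strictly positive element $e$. Then $\operatorname{dist}(p,CRC)<1$ if and only if $\alpha(p)<\infty$ and*

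$(*)$ *there is a strongly usc $h$ such that $pep\le php$ and $h\le0$ on a closed complement of $pH$.*

*Every closed projection satisfies $(*)$.*

*Proof.* Assume $p\ne0$. By the remark after [7, 2.8], $\alpha(p)<\infty$ if and only if $pep\ge\varepsilon p$ for some $\varepsilon>0$. In that case, if $h$ satisfies $(*)$, then $\varepsilon^{-1}h$ is admissible for $\beta(p)$. Conversely, if $h$ is admissible, then $\alpha(p)<\infty$ and $\|e\|h$ satisfies $(*)$. Now apply Theorem 3.2. For closed $p$, take $h=e-\|e\|(1-p)$. ∎

## §4. Arbitrary $C^*$-Algebras

The next proof modifies the construction in [7, 2.6]. We apply an element of $A$ to a nearby closed or open projection instead of to $p$ itself.

**Theorem 4.1.** *The inequalities* (3) *hold for every $C^*$-algebra $A$ and every projection $p$ in $A^{**}$.*

*Proof.* We may assume that the right side is less than 1. By (1),
$$\operatorname{dist}(p,RC)^2=\inf\{\|p(1-a)p\|:a\in A,\ 0\le a\le1\}.$$
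Choose such an $a$ and a closed (respectively open) projection $q$. Put $\sigma=\|p(1-a)p\|^{1/2}$, $\tau=\|p-q\|$ and $s^2=\sigma^2+\tau^2$. We can arrange that $s<1$ and that $s^2$ approximates the right side of (3). Replacing $a$ by $(a-\varepsilon)_+$, we may also assume that the range projection of $a$ is in $RC$.

For $0\le t\le1$ let $a_t=1-t(1-a)$. If $v$ is a unit vector in $qH$, then
$$\|a_tv\|\ge\|av\|\ge\|pv\|-\|p(1-a)v\|\ge(1-\tau^2)^{1/2}-\sigma>0 .$$
So $q_t=a_tq(qa_t^2q)^{-1}qa_t$, the projection onto $a_tqH$, is norm continuous in $t$, and $q_0=q$.

Let $w\perp q_tH$, so that $a_tw\in(1-q)H$. For a unit vector $u$ in $pH$,
$$\begin{aligned}|(w,u)|&=|((1-a_t)w,u)+(a_tw,(1-q)u)|\\&\le\sigma\|(1-a_t)^{1/2}w\|+\tau\|a_tw\|\\&\le s\,((1-a_t+a_t^2)w,w)^{1/2}\le s\|w\|.\end{aligned}$$
Thus $\|(1-q_t)p\|\le s$. By (F1), $\|p-q_t\|$ lies in $[0,s]\cup\{1\}$ for every $t$. It is continuous in $t$ and equals $\tau$ at $t=0$. Therefore $\|p-q_1\|\le s$.

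Now $q_1$ is the range projection of $aqa$, and the spectrum of $aqa$ omits some interval $(0,\varepsilon')$. If $q$ is closed, then $aqa$ is the limit of a decreasing net in $A$, and so is strongly usc. By [7, 2.4], a positive strongly usc element with such a spectral gap has compact range projection. If $q$ is open, then $aqa$ is the limit of an increasing net in $A_+$, so $q_1$ is open. It lies under the range projection of $a$, and hence $q_1\in ORC$. ∎

**Corollary 4.2.** *For any $A$, if $\operatorname{dist}(p,CL)^2<\alpha(p)^{-1}$, then $\operatorname{dist}(p,CRC)<1$. If $\operatorname{dist}(p,OP)^2<\alpha(p)^{-1}$, then $\operatorname{dist}(p,ORC)<1$.*

## §5. Some Examples and Discussion

Let $\mathcal K$ act on a Hilbert space with orthonormal basis $e,f,f',g_1,g_2,\dots$, and let $F=\operatorname{span}(f,f')$. Let $(f_n)$ be a dense sequence in the unit sphere of $F$. We write $[v]$ for the projection onto $\mathbb Cv$. Fix $x,y,z\ge0$ with $x^2+y^2+z^2=1$.

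As in [7, §3], elements of $(c\otimes\mathcal K)^{**}$ are bounded families $\{h_n:1\le n\le\infty\}$ of operators. A projection $q$ is closed (open) if and only if $q_\infty$ majorizes (is majorized by) every weak cluster point of $(q_n)$.

**Example 5.1.** *Equality in the first line of* (3). Let $A=c\otimes\mathcal K$ and $v_n=xe+yf_n+zg_n$. Define $p$ by $p_n=[v_n]$ and $p_\infty=[e]$. We claim that
$$\operatorname{dist}(p,RC)=z,\qquad\operatorname{dist}(p,CL)=y,\qquad\operatorname{dist}(p,CRC)^2=y^2+z^2 .$$

If $a$ is the constant projection onto $\mathbb Ce+F$, then $pap\ge(1-z^2)p$. On the other hand, $\|a_ng_n\|\to0$ for every $a$ in $A$. Hence $\alpha(p)^{-1}=1-z^2$, which gives the first equality. If $y<1$, the formulas $q_n=[xe+zg_n]$ and $q_\infty=[e]$ define a closed projection at distance $y$ from $p$.

Now let $q$ be any closed projection with $\|p-q\|<1$. Then $q_\infty=[w]$ for some $w$. Choose a unit vector $u$ in $F$ orthogonal to $w$, and pass to a subsequence along which $f_n\to u$. Then $\|q_nu\|\to0$ and $\|p_nu\|\to y$, so $\|p-q\|\ge y$.

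If $q$ is compact, it is majorized by an element of $A$, so also $\|q_ng_n\|\to0$. Then $\limsup\|q_nv_n\|\le x$ along the subsequence, and $\|p-q\|^2\ge1-x^2$. Together with Theorem 4.1, this proves the claim.

**Example 5.2.** *Equality in the second line of* (3). Let $A=c\otimes c\otimes\mathcal K$, so that elements of $A^{**}$ are indexed by pairs $(n,m)$ with $1\le n,m\le\infty$. For finite $n$ and $m$ let
$$v_{nm}=xe+yf_m+zg_n,\qquad p_{nm}=[v_{nm}],\qquad p_{n\infty}=[(1-z^2)^{1/2}e+zg_n],$$
and let $p_{\infty m}=0$ for all $m\le\infty$. As above, $\operatorname{dist}(p,RC)=z$.

If $y<1$, put $q_{nm}=[xe+zg_n]$ for $n<\infty$ and $m\le\infty$, and put $q_{\infty m}=0$. Then $q$ is open. Also $\|p-q\|=y$, because $x(1-z^2)^{1/2}+z^2\ge1-y^2$.

Let $q$ be any open projection with $\|p-q\|<1$. For finite $n$, each $q_{nm}$ has rank one. Openness then forces $q_{nm}\to q_{n\infty}=[w_n]$ in norm as $m\to\infty$, where $\|w_n\|=1$. Let $f_m$ tend along a subsequence to a unit vector orthogonal to $w_n$. We obtain
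$$\|p-q\|^2\ge1-|(xe+zg_n,w_n)|^2\ge y^2 .$$
If $q\in ORC$, then $(g_n,w_n)\to0$, and the same estimate gives $\|p-q\|^2\ge1-x^2$. Thus $\operatorname{dist}(p,OP)=y$ and $\operatorname{dist}(p,ORC)^2=y^2+z^2$.

**Theorem 5.3.** *A triple $(d_1,d_2,d_3)$ in $[0,1]^3$ equals*
$$(\operatorname{dist}(p,RC),\ \operatorname{dist}(p,CL),\ \operatorname{dist}(p,CRC))$$
*for some $A$ and $p$ if and only if $\max(d_1,d_2)\le d_3\le(d_1^2+d_2^2)^{1/2}$. The same is true with $OP$ and $ORC$ in place of $CL$ and $CRC$.*

*Proof.* Necessity follows from Theorem 4.1. For sufficiency, choose $z_0\le d_1$ and $y_0\le d_2$ with $y_0^2+z_0^2=d_3^2$. Take the direct sum of three copies of 5.1 (or 5.2), with $(y,z)$ equal to $(y_0,z_0)$, $(d_2,0)$ and $(0,d_1)$. Each distance for the direct sum is the maximum of the distances for the summands. ∎

The case $x=0$ of the two examples shows that the bounds in Corollary 4.2 are sharp.

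**Example 5.4.** *The constant 2 in Corollary 3.4.* In 5.1 take $z=0$, and replace $\mathcal K$ by $M_3$ acting on $\mathbb Ce+F$. The argument there gives $\operatorname{dist}(p,CRC)=y$. Define $h$ by $h_n=p_n-y/2$ and $h_\infty=p_\infty+y/2$. Since $h_n\le h_\infty$ for all $n$, $h$ is the limit of a decreasing sequence in $c\otimes M_3$. Also $\|p-h\|=y/2$. So equality can occur in the upper estimate of 3.4 at every value of the distance.

**Example 5.5.** *Failure of 3.2, 3.3 and 3.4 for a non-separable unital algebra.* The space we use is a variant of Tychonoff's corkscrew.

Let $\Omega=[0,\omega_1]$ with the order topology. For $\xi$ in $\Omega^{\mathbb N}$ let $I(\xi)=\{i:\xi_i<\omega_1\}$. Put
$$X_j=\{\xi:I(\xi)\subset\{j,j+1\}\},\qquad X=\bigcup_jX_j .$$
Then $X$ is closed in $\Omega^{\mathbb N}$, so it is compact and zero-dimensional. Each $\xi$ in $X$ has a neighborhood consisting of points $\zeta$ with $I(\zeta)\supset I(\xi)$. Let $o$ be the point with $I(o)=\emptyset$.

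Each $X_j\cong\Omega^2$ is compact and scattered, so all Radon measures on $X$ are atomic ([10]). Hence for $A=C(X,M_2)$ we have $A^{**}=\ell^\infty(X,M_2)$.

Fix $\varepsilon$ in $(0,1)$. Choose a sequence $(r_j)$, dense in the rank one projections of $M_2$, such that $\|r_j-r_{j+1}\|\le\varepsilon$. Let $p(o)=0$, and let $p(\xi)=r_j$ if $\min I(\xi)=j$. Let $k(\xi)=p(\xi)+\varepsilon$ if $I(\xi)$ has two elements, and $k(\xi)=p(\xi)$ otherwise. Then $p\le k\le p+\varepsilon$, and $k(\zeta)\ge k(\xi)$ whenever $I(\zeta)\supset I(\xi)$.

*The element $k$ is strongly lsc.* Given a state $\varphi$, choose a finite set $E$ carrying nearly all of its mass. For $\xi$ in $E$ choose disjoint clopen neighborhoods $W_\xi$ on which $k\ge k(\xi)$. Then $a=\sum_{\xi\in E}k(\xi)1_{W_\xi}$ lies in $A$, $a\le k$, and $\varphi(a)$ approximates $\varphi(k)$. So $k$ is a supremum of continuous functions on $Q(A)$.

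*We have $\operatorname{dist}(p,OP)=1$.* Suppose that $q$ is open and $\|p-q\|<1$. Away from $o$, the function $q$ is lower semicontinuous and of constant rank one, and hence continuous. A continuous map from $[0,\omega_1)$ to a metric space is eventually constant. So on $\{\xi:I(\xi)=\{j\}\}$, $q$ has a constant value $c_j$ for large $\xi_j$.

Write $q(s,t)$ for the restriction of $q$ to $X_j\cong\Omega^2$. For every large countable $s$, we have $q(s,t)=c_j$ and $q(t,s)=c_{j+1}$ for all sufficiently large $t$. We can therefore choose countable ordinals $s_1<s_2<\cdots$ such that
$$q(s_n,s_{n+1})=c_j,\qquad q(s_{n+1},s_n)=c_{j+1}.$$
Let $s=\sup s_n<\omega_1$. Continuity at $(s,s)$ gives $c_j=c_{j+1}$. Thus $\|p-q\|\ge\sup_j\|r_j-c_1\|=1$, a contradiction.

Since $A$ is unital, $ORC=OP$ and $CRC=CL$. Now $k\in\mathcal L(p)$ and $\|(1-p)k(1-p)\|\le\varepsilon$, so both parts of 3.3 fail. For $p'=1-p$, the strongly usc element $h=1-k$ satisfies $p'-\varepsilon\le h\le p'$. By 3.1(b), $(1-\varepsilon)^{-1}h$ is admissible for $\beta(p')$. Hence
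$$\beta(p')\le(1-\varepsilon)^{-1},\qquad\operatorname{dist}(p',\mathcal U)\le\varepsilon,\qquad\operatorname{dist}(p',CRC)=1 .$$

## §6. Concluding Remarks

1. Separability entered only through (F3), so (2) has a sequential form valid for every $A$. In the definition of $\beta(p)$, allow only those $h$ which are limits of decreasing sequences in $\tilde A_{sa}$. Replace $CRC$ by the set of compact projections which are such limits. The proof of 3.2 then goes through. Indeed, (F3) can be applied in a separable subalgebra of $\tilde A$, and the projection $Q$ produced by 2.4 is the range projection of a single element.

2. For non-separable $A$ we have no exact formula for the distance to the whole of $CRC$. Example 5.5 shows that no function of $\beta(p)$ can give one, since (2) holds for the closed projections of [7, 3.5], which realize every value of $\beta$ in $(1,\infty)$. Theorem 5.3 shows that the three distances in (3) are constrained by nothing more than (3) and the trivial inequalities.
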